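\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\dd{\,\mathrm d}

\begin{document}

\title{A Short Proof of the Comparative Statics of\\ Information Acquisition and Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Cabrales, Curello, Gossner, and Serrano (2026) prove that a more risk-averse agent pays less for information about investments when background risk is log concave, and more for information about insurance when it is downward log convex. We give one elementary proof of both theorems, with no added hypotheses. The proof divides the difference between the wealth distribution functions without and with information by the density of background risk. On a half-line outside of which the difference is nonpositive, this quotient is an integral of monotone functions. No aggregation theorem for single-crossing functions is needed. The argument also shows that each shape condition is needed on only one side of the wealth level at which the assets break even.

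\section{Introduction}\label{sec:introduction}

A signal about the economy can tell an agent when to take on risk, or when to buy protection against it. Bold agents might be expected to value the first use more, and cautious agents the second. \citet{CCGS}, henceforth CCGS, turn this expectation into a pair of theorems. For a menu of procyclical assets and log-concave background risk, greater risk aversion lowers willingness to pay for information. For a menu of countercyclical assets and downward-log-convex background risk, it raises it.

Both theorems come down to showing that the distribution functions $F$ and $G$ of wealth without and with information cross only once. The obstacle is that an integral of single-crossing functions need not be single crossing. CCGS overcome it by extending the preservation theorem of \citet{KarlinRubin} to state-dependent integrands. They transfer the extension to sums of dependent random variables, and they verify its hypotheses separately for the two kinds of menu. For insurance they also approximate the density, continue it beyond its support, and pass to a limit.

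We show that the obstacle can be avoided. Fix a wealth cutoff $m$. The difference $F(m)-G(m)$ is the probability that the purchase lifts wealth across $m$, less the probability that it pushes wealth down across $m$. On one half-line of cutoffs nothing is lifted. On the other, we divide both probabilities by the density $f(m)$. For investments, the first quotient is then nondecreasing in $m$ and the second is nonincreasing, as one sees factor by factor under the integral sign. For insurance, the same formula holds and every direction is reversed. Hence $(F-G)/f$ is monotone there, and there is only one crossing.

As in CCGS, two classical facts complete the argument: the agent may use a monotone strategy, and a single crossing ranks agents by risk aversion. We prove both directly, so the paper relies on no outside result beyond elementary real analysis.

Section~\ref{sec:examples} shows the calculation in two examples, and Section~\ref{sec:environment} sets out the model. Section~\ref{sec:main} states and proves the theorems. Section~\ref{sec:extensions} weakens their shape conditions. Section~\ref{sec:literature} reviews earlier work and compares the two proofs, and Section~\ref{sec:conclusion} contains closing remarks. The Appendix proves the two classical facts and the extension.

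\section{Motivating Examples}\label{sec:examples}

In both examples the agent pays $\mu>0$ for a signal, which leads her to hold a single asset $b$ with probability $q(w)$ when her background wealth is $w$. Near the cutoff $m$ the asset pays $2\mu$, so her wealth rises by $\mu$ if she holds it and falls by $\mu$ if she does not. Counting the mass that passes $m$ in each direction gives
\begin{equation}\label{eq:example}
\frac{F(m)-G(m)}{f(m)}
=\int_{-\mu}^{0}q(m+s)\frac{f(m+s)}{f(m)}\dd s
-\int_{0}^{\mu}\bigl(1-q(m+s)\bigr)\frac{f(m+s)}{f(m)}\dd s .
\end{equation}

\begin{example}[Investment]
Let $b(w)=2\mu\operatorname{sgn}(w)$, let $q$ be nondecreasing, and let $f$ be standard normal. Then \eqref{eq:example} holds for $m>\mu$. The ratio $f(m+s)/f(m)=e^{-sm-s^2/2}$ rises with $m$ when $s<0$ and falls when $s>0$. So the first integrand is nondecreasing in $m$, the second is nonincreasing, and $(F-G)/f$ is nondecreasing.
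\end{example}

\begin{example}[Insurance]
Let $b(w)=\min\{2\mu,-w\}$, let $q$ be nonincreasing, and take the density $f(w)=3(2-w)^{-4}$ on $(-\infty,1]$ from Appendix~D of CCGS. Then \eqref{eq:example} holds for $m<-3\mu$. Now $f(m+s)/f(m)=(1-s/(2-m))^{-4}$ falls with $m$ when $s<0$ and rises when $s>0$. So $(F-G)/f$ is nonincreasing.
\end{example}

The general proof is the same calculation, with $q$ replaced by the conditional probability that the selected asset pays more than a given positive amount.

\section{Environment}\label{sec:environment}

The model is that of CCGS. Background wealth $W$ is integrable, with CDF $F$ and density $f$, and we write $S=\{f>0\}$. The class $U$ consists of the strictly increasing, locally absolutely continuous functions $u:\R\to\R$ with $\E|u(W)|<\infty$ and $\limsup_{m\to\infty}u(m)/m<\infty$. For $u,v\in U$, we call $u$ \emph{more risk averse} than $v$ if $u=\phi\circ v$ with $\phi:\R\to\R$ increasing and concave.

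An \emph{asset} is a function $b:\R\to\R$ with $\E|b(W)|<\infty$. The agent chooses from a menu $B$ of assets that contains the zero asset $\mathbf 0$.\footnote{CCGS also take $B$ to be compact in $L^1(F)$. We do not use this assumption.} The condition of \emph{zero asset under zero information} is
\begin{equation}\label{eq:ZAZI}\tag{ZAZI}
\E\,u(W+b(W))\le \E\,u(W)\qquad\text{for all }b\in B.
\end{equation}
Before choosing, she may buy a signal $\chi$ with values in a finite set $X\subset\R$. Given $W=w$, its law is $h_w$, which is measurable in $w$ and satisfies
\begin{equation}\label{eq:MLR}\tag{MLR}
h_w(x)\,h_{w'}(y)\ge h_w(y)\,h_{w'}(x)\qquad\text{whenever }w\le w'\text{ and }x\le y.
\end{equation}

\subsection{Willingness to Pay for Information}

A \emph{strategy} $\beta\in B^X$ selects an asset $\beta_x$ for each signal $x$. At price $\mu\ge0$ it yields terminal wealth and surplus
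\[
T=W+\beta_\chi(W)-\mu,\qquad \Gamma(u)=\E\,u(T)-\E\,u(W).
\]
Since $T$ is integrable and $u(m)\le C(1+|m|)$ for some $C$, we have $\E\,u(T)^+<\infty$, so $\Gamma(u)\in[-\infty,\infty)$. Let $G$ be the CDF of $T$, and put
\begin{equation}\label{eq:D}
D(m)=F(m)-G(m)=\Pr(W\le m<T)-\Pr(T\le m<W).
\end{equation}
Call $\beta$ \emph{profitable} for $u$ at price $\mu$ if $\Gamma(u)>0$. \emph{Willingness to pay} is
\[
M(u)=\sup\{\mu\ge0:\text{some strategy is profitable for $u$ at price $\mu$}\},
\]
with $\sup\emptyset=0$. CCGS define $M(u)$ as the nonnegative price below which buying is strictly preferred and above which not buying is. Such a price necessarily equals this supremum.

\subsection{Comparative Statics in Risk Aversion}

Consider the pairs $u,v\in U$ that both satisfy \eqref{eq:ZAZI} and in which $u$ is more risk averse than $v$. Willingness to pay \emph{decreases with risk aversion} if $M(u)\le M(v)$ for all such pairs. It \emph{increases with risk aversion} if $M(u)\ge M(v)$ for all such pairs.

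\section{Main Comparative-Statics Results}\label{sec:main}

Given $w^*\in[-\infty,\infty]$, define a partial order on assets by
\[
b'\succeq b\quad\Longleftrightarrow\quad b'(w)\le b(w)\text{ for all }w\le w^*\ \text{ and }\ b'(w)\ge b(w)\text{ for all }w\ge w^*.
\]
The menu $B$ is \emph{ordered at} $w^*$ if any two of its assets are comparable. A strategy is \emph{monotone} if $\beta_y\succeq\beta_x$ whenever $y\ge x$.

\subsection{Investment Menus under Log-Concave Background Risk}

\begin{definition}
$B$ is an \emph{investment menu} if it is ordered at some $w^*$ and every $b\in B$ is nondecreasing. The density $f$ is \emph{log concave} if $S$ is an interval and $\log f$ is concave on $S$.
\end{definition}

\begin{theorem}[CCGS, Theorem 1]\label{thm:investment}
For an investment menu and a log-concave density, willingness to pay decreases with risk aversion.
\end{theorem}

\subsection{Insurance Menus under Downward-Log-Convex Background Risk}

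\begin{definition}
$B$ is an \emph{insurance menu} if it is ordered at some $w^*$ and, for every $b\in B$, $b$ is nonincreasing and $w\mapsto w+b(w)$ is nondecreasing.\footnote{CCGS rank insurance assets by the reverse of $\succeq$. This gives the same class of menus.} The density $f$ is \emph{downward log convex} if $S$ is an interval unbounded below and $\log f$ is convex on $S$.
\end{definition}

\begin{theorem}[CCGS, Theorem 2]\label{thm:insurance}
For an insurance menu and a downward-log-convex density, willingness to pay increases with risk aversion.
\end{theorem}

\subsection{A Distributional Approach}

Two classical facts reduce the theorems to a statement about the sign of $D$ under a monotone strategy. Both are proved in Appendix~\ref{app:classical}.

\begin{lemma}[Crossing criterion]\label{lem:criterion}
Fix a strategy and a price, and let $u$ be more risk averse than $v$. If $D\le0$ everywhere, then the strategy is profitable for neither. Moreover, for any $m_0\in\R$:
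\begin{enumerate}[label=(\roman*)]
\item if $(m-m_0)D(m)\ge0$ for all $m$, then $\Gamma(u)>0$ implies $\Gamma(v)>0$;
\item if $(m-m_0)D(m)\le0$ for all $m$, then $\Gamma(v)>0$ implies $\Gamma(u)>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Monotone strategies]\label{lem:monotone}
Let $B$ be ordered at $w^*$. If some strategy is profitable for $u\in U$ at price $\mu$, then so is some monotone strategy.
\end{lemma}

\subsection{Dividing by the Density}

The next lemma is the core of the proof. For $w^*\in\R$ and $\mu\ge0$, let
\[
J=(w^*-\mu,\infty)\ \text{ for investments},\qquad J=(-\infty,w^*-\mu)\ \text{ for insurance}.
\]

\begin{lemma}[Monotone quotient]\label{lem:quotient}
Assume the hypotheses of Theorem~\ref{thm:investment} or of Theorem~\ref{thm:insurance}, with $0<F(w^*)<1$, and let $\beta$ be monotone. Then $D\le0$ outside $J$. On $J\cap S$, the quotient $D/f$ is nondecreasing for investments and nonincreasing for insurance.
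\end{lemma}

\begin{proof}
Let $b\in B$. Comparison with $\mathbf 0$ gives $b(w^*)=0$. Hence, for either kind of menu, $b(m+\mu)\le0$ when $m\notin J$ and $b(m+\mu)\ge0$ when $m\in J$. For either kind, $w+b(w)$ is also nondecreasing in $w$.

So if $m\notin J$, then $W\le m+\mu$ implies $T\le m$, and $D(m)\le0$ by \eqref{eq:D}. If $m\in J$, then $W\ge m+\mu$ implies $T\ge m$. Applying this to slightly larger points of the open set $J$, we see that $W>m+\mu$ implies $T>m$. Conditioning on $W=m+s$ in \eqref{eq:D} therefore gives, for $m\in J\cap S$,
\begin{equation}\label{eq:key}
\frac{D(m)}{f(m)}=\int_{-\infty}^{0}p_s(m)\,r_s(m)\dd s-\int_0^{\mu}\bigl(1-p_s(m)\bigr)\,r_s(m)\dd s,
\end{equation}
where
\[
p_s(m)=h_{m+s}\bigl(\{x:\beta_x(m+s)>\mu-s\}\bigr),\qquad r_s(m)=\frac{f(m+s)}{f(m)}.
\]
We fix $s<\mu$ and examine each factor as a function of $m$.

\emph{The factor $p_s$.} Let $w\le w'$, and let $A$ be an upper set of $X$. Summing \eqref{eq:MLR} over $x\notin A$ and $y\in A$ gives $(1-h_w(A))h_{w'}(A)\ge h_w(A)(1-h_{w'}(A))$, that is, $h_w(A)\le h_{w'}(A)$. Now put $A_w=\{x:\beta_x(w)>\mu-s\}$, and note that $\mu-s>0$. For investments, $A_w$ is empty unless $w>w^*$, and there $\beta_x(w)$ is nondecreasing in $x$. So $A_w$ is always an upper set, and it grows with $w$ because the assets are nondecreasing. Thus
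\[
h_w(A_w)\le h_{w'}(A_w)\le h_{w'}(A_{w'}),
\]
and $p_s$ is nondecreasing. For insurance, $A_w$ is empty unless $w<w^*$, and there $\beta_x(w)$ is nonincreasing in $x$. So $A_w$ is a lower set that shrinks with $w$. Both inequalities reverse, and $p_s$ is nonincreasing.

\emph{The factor $r_s$.} For investments, $\log f$ is concave (with value $-\infty$ off $S$), so on $S$ the ratio $r_s$ is nondecreasing when $s<0$ and nonincreasing when $s>0$. For insurance, $m$ and $m+s$ lie in $(-\infty,w^*)$, which is contained in $S$ because $F(w^*)<1$. There $\log f$ is convex, and both directions reverse.

All factors in \eqref{eq:key} are nonnegative. For investments, the first integrand is therefore nondecreasing in $m$ and the second is nonincreasing. For insurance, the opposite holds.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:proofs}

Let $u$ be more risk averse than $v$, and let both satisfy \eqref{eq:ZAZI}. Suppose first that $F(w^*)\in\{0,1\}$, which covers $w^*=\pm\infty$. Being comparable with $\mathbf 0$, each asset is then almost surely nonpositive or almost surely nonnegative. By \eqref{eq:ZAZI}, an asset of the second kind is almost surely zero. So no strategy is profitable, and $M(u)=M(v)=0$. In both proofs we may therefore assume $0<F(w^*)<1$.

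\begin{proof}[Proof of Theorem~\ref{thm:investment}]
Let $\beta$ be profitable for $u$ at price $\mu$. By Lemma~\ref{lem:monotone} we may take it to be monotone. The set $\{D>0\}$ is nonempty by Lemma~\ref{lem:criterion} and lies in $J$ by Lemma~\ref{lem:quotient}. Its infimum $m_0$ is thus finite, and $D\le0$ below $m_0$. Given $m'>m_0$, choose $m<m'$ with $D(m)>0$. If $F(m')=1$, then $D(m')\ge0$. Otherwise $0<F(m)\le F(m')<1$, so $m,m'\in J\cap S$, and $D(m')>0$ by Lemma~\ref{lem:quotient}. By Lemma~\ref{lem:criterion}(i), $\beta$ is profitable for $v$ at price $\mu$. Hence $M(u)\le M(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insurance}]
Let $\beta$ be profitable for $v$ at price $\mu$, and again take it to be monotone. As before, $\{D>0\}$ is a nonempty subset of $J$. Its supremum $m_0$ is thus finite, and $D\le0$ above $m_0$. Since $J\subset S$, Lemma~\ref{lem:quotient} gives $D>0$ below $m_0$. By Lemma~\ref{lem:criterion}(ii), $\beta$ is profitable for $u$ at price $\mu$. Hence $M(u)\ge M(v)$.
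\end{proof}

\section{Extensions and Applications}\label{sec:extensions}

\subsection{The Role of the Tail Assumptions}

The proofs depend on the shape of $f$ only on the side of $w^*$ where the assets pay off. Appendix~\ref{app:one-sided} verifies this, which gives the following stronger result.

\begin{proposition}[One-sided shape conditions]\label{prop:one-sided}
Let $B$ be ordered at $w^*\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $B$ is an investment menu and $f\mathbf 1_{(w^*,\infty)}$ is log concave, then willingness to pay decreases with risk aversion.
\item If $B$ is an insurance menu, and $f$ is positive with $\log f$ convex on $(-\infty,w^*)$, then willingness to pay increases with risk aversion.
\end{enumerate}
\end{proposition}

In particular, a fat left tail does not disturb the investment result as long as it lies below the break-even point. This is consistent with the reversal in Proposition~2 of CCGS, whose asset breaks even inside the region where $\log f$ is strictly convex.

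\subsection{Background Risk with Full Support}

A downward-log-convex density must vanish above some wealth level, whereas Proposition~\ref{prop:one-sided}(ii) allows full support. The Student $t$ density with $\nu>1$ degrees of freedom has
\[
(\log f)''(w)=\frac{(\nu+1)(w^2-\nu)}{(\nu+w^2)^2},
\]
so the insurance conclusion holds whenever $w^*\le-\sqrt\nu$. The Laplace density $f(w)=e^{-|w|}/2$ supports both conclusions. Under it, willingness to pay decreases with risk aversion for every investment menu, and increases for every insurance menu with $w^*\le0$.

\section{Related Literature}\label{sec:literature}

\paragraph{Risk aversion and the value of information.}
\citet{CGS2013,CGS2017} find that less risk-averse investors value information more when initial wealth is certain. The model with background risk and Theorems~\ref{thm:investment} and~\ref{thm:insurance} are due to CCGS, whose proof is the only earlier one we know. We keep their plan of passing from a monotone strategy to a single crossing. Our treatment of $p_s$ uses the same stochastic-dominance comparison as their Lemmas~10--12. Their Section~6.1 explains the shape conditions by weighing the mass just above a cutoff against the mass just below it, leaving signals and asset choice aside. Formula \eqref{eq:key} can be read as an exact version of that explanation.

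\paragraph{Single crossing and monotone decisions.}
The criterion in Lemma~\ref{lem:criterion} goes back to \citet{KarlinNovikoff}, \citet{Hammond}, and \citet{Jewitt1987,Jewitt1989}, and our proof is the usual one. Lemma~\ref{lem:monotone} is a case of the principle of \citet{KarlinRubin} that monotone rules suffice under monotone likelihood ratios; see also \citet{Athey}. We prove it with the standard cross-multiplication of likelihoods, and resolve ties by a running maximum. \citet{Kukushkin} studies such monotone selection problems in general.

\paragraph{Aggregation.}
Rescaling a family of functions by a common positive factor before integrating is a familiar device. It is close in spirit to the signed-ratio condition of \citet{QuahStrulovici}, which \citet{CSW} connect with comparative risk aversion. Our observation is that here, once cutoffs are confined to $J$, the factor $1/f(m)$ makes every term monotone for both kinds of menu.

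\paragraph{Contribution relative to the literature.}
The proof in CCGS uses their Proposition~1 and nine lemmas (3--6 and 8--12), and it imports two results of \citet{KarlinRubin} and one of \citet{Jewitt1989}. Ours uses three lemmas, all proved here. The main saving is that Lemma~\ref{lem:quotient} does the work of their Lemmas~5, 6, and 9--12, for three reasons. First, monotonicity survives integration, so no preservation theorem is required. Second, only positive payoff thresholds $\mu-s$ enter \eqref{eq:key}, which removes the case analysis of the conditional distributions. Third, for insurance \eqref{eq:key} never reaches the upper end of the support, so the density need not be extended or approximated. A smaller saving comes from working with profitable strategies, which makes the existence of optimal ones unnecessary. The aggregation lemmas of CCGS are more general than the two theorems require, and we do not reprove them.

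\section{Conclusion}\label{sec:conclusion}

The investment and insurance theorems both follow from identity \eqref{eq:key}. The menu and the signal determine the direction in which $p_s$ moves, and the shape of the density determines the direction in which $r_s$ moves. The hypotheses of each theorem make these two effects agree. Because the argument involves the density on only one side of the break-even point, both conclusions extend to a wider class of background risks.

\appendix

\section{Proofs of Lemmas \ref{lem:criterion} and \ref{lem:monotone}}\label{app:classical}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
By absolute continuity,
\[
u(T)-u(W)=\int u'(m)\mathbf 1_{\{W\le m<T\}}\dd m-\int u'(m)\mathbf 1_{\{T\le m<W\}}\dd m .
\]
The first integral equals $(u(T)-u(W))^+$, which has finite mean. Tonelli's theorem and \eqref{eq:D} thus give $\Gamma(u)=\int u'D\dd m$ in $[-\infty,\infty)$, and likewise for $v$. The first claim follows.

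Write $u=\phi\circ v$, and let $k$ be the slope of a supporting line of $\phi$ at $v(m_0)$. Since $u$ and $v$ are strictly increasing, $k>0$. The concave function $t\mapsto\phi(t)-kt$ peaks at $v(m_0)$. Hence $u'-kv'$ is nonnegative almost everywhere below $m_0$ and nonpositive almost everywhere above it. In case (i) this gives $u'D\le kv'D$ almost everywhere, so $\Gamma(u)\le k\Gamma(v)$. In case (ii) it gives $\Gamma(u)\ge k\Gamma(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Put $\mathrm d\lambda_x=h_w(x)\dd F(w)$ and $V_x(b)=\int u(w+b(w)-\mu)\dd\lambda_x<\infty$, so that a strategy $\beta$ has expected utility $\sum_xV_x(\beta_x)$. Among the finitely many assets used by the given profitable strategy, let $\gamma_x$ be the $\succeq$-lowest maximizer of $V_x$. Then $\gamma$ is profitable, and in particular each $V_x(\gamma_x)$ is finite. The strategy $\beta_y=\max_{x\le y}\gamma_x$, with the maximum taken in the order $\succeq$, is monotone. It suffices to show that $V_y(\beta_y)\ge V_y(\gamma_y)$ for every $y$.

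Suppose this fails at $y$. Then $\beta_y=\gamma_x\succ\gamma_y$ for some $x<y$, and $V_y(\gamma_x)<V_y(\gamma_y)$. Also $V_x(\gamma_y)<V_x(\gamma_x)$, because $\gamma_x$ is the lowest maximizer. With $\delta(w)=u(w+\gamma_x(w)-\mu)-u(w+\gamma_y(w)-\mu)$, these two inequalities read
\begin{equation}\label{eq:strict}
\int\delta^+\dd\lambda_y<\int\delta^-\dd\lambda_y,\qquad \int\delta^-\dd\lambda_x<\int\delta^+\dd\lambda_x .
\end{equation}
But $\delta^-(w)\delta^+(w')>0$ only if $w<w^*<w'$. Multiplying \eqref{eq:MLR} by $\delta^-(w)\delta^+(w')$ and integrating against $\mathrm dF(w)\dd F(w')$ therefore gives
\[
\int\delta^-\dd\lambda_x\int\delta^+\dd\lambda_y\ \ge\ \int\delta^-\dd\lambda_y\int\delta^+\dd\lambda_x ,
\]
which contradicts the product of the inequalities in \eqref{eq:strict}.
\end{proof}

\section{Proof of Proposition \ref{prop:one-sided}}\label{app:one-sided}

Lemmas~\ref{lem:criterion} and~\ref{lem:monotone} and the reduction to $0<F(w^*)<1$ use no shape condition. Neither does the proof of Lemma~\ref{lem:quotient} before it turns to $r_s$.

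For (i), let $\tilde f=f\mathbf 1_{(w^*,\infty)}$. The set $\tilde S=\{\tilde f>0\}$ is an interval contained in $J\cap S$. For $m\in\tilde S$, formula \eqref{eq:key} is unchanged when $\tilde f$ replaces $f$, because $m+s\le w^*$ forces $s<0$ and $p_s(m)=0$. The proof of Lemma~\ref{lem:quotient} then shows that $D/f$ is nondecreasing on $\tilde S$. Next, $W\le w^*$ implies $T\le W$, so $D(m)\le\Pr(w^*<W\le m)$ by \eqref{eq:D}. Hence, if $m<m'$ with $D(m)>0$ and $F(m')<1$, then $\tilde f$ has mass on both sides of $[m,m']$. It follows that $m,m'\in\tilde S$ and $D(m')>0$. This is the only step of the proof of Theorem~\ref{thm:investment} that uses log concavity, so the rest of that proof applies.

For (ii), the treatment of $r_s$ and the proof of Theorem~\ref{thm:insurance} use only that $(-\infty,w^*)\subset S$ and that $\log f$ is convex on this half-line. Both are assumed. \qed

\end{document}
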